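\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\underline{\sf #1}\hspace{2mm}}{\hfill{\em q.e.d.}\par\medskip}

\begin{document}

\title{A short linking argument for infinitely many positive solutions of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} -- We consider $-\Delta u+a(x)u=u^p$ in $\R^N$, with $N\ge2$ and $p$ subcritical, when $a$ tends to $a_\infty>0$ from above, more slowly than any exponential. A theorem of Molle and Passaseo asserts that there are infinitely many positive solutions if the oscillation of $a$ on large spheres is exponentially small. We give a short proof of part of this theorem. It covers, in particular, every such potential with $a-a_\infty=O(1/|x|)$, and in that range it needs no assumption on the oscillation. We do not recover the theorem at full strength: the case left out is that in which a local average of $a-a_\infty$ is asymptotically monotone and bounded below by $c\log|x|/|x|$.}

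\section{Introduction and statement of the main result}

This paper studies the multiplicity of solutions of
\begin{equation}\label{P}
-\Delta u+a(x)u=u^p,\quad u>0\quad\mbox{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. The equation describes standing waves of nonlinear Schr\"odinger and Klein--Gordon equations. Its solutions are the nonzero critical points of
\[
E(u)=\frac12\int_{\R^N}(|Du|^2+a u^2)\,dx-\frac1{p+1}\int_{\R^N}(u^+)^{p+1}dx ,
\]
a functional that lacks compactness because mass can escape to infinity. We always assume
\begin{equation}\label{H1}
a\in L^{N/2}_{\rm loc}(\R^N),\qquad \inf a>0,\qquad \lim_{|x|\to\infty}a(x)=a_\infty,
\end{equation}
\begin{equation}\label{H2}
\lim_{|x|\to\infty}[a(x)-a_\infty]e^{\eta|x|}=\infty\qquad\forall\eta>0 .
\end{equation}

For radial potentials with $a-a_\infty$ asymptotic to a multiple of $|x|^{-\beta}$, $\beta>1$, Wei and Yan \cite{WY} found infinitely many solutions, with bumps on large circles. Without symmetry, multiplicity was proved for small $a-a_\infty$ by Cerami, Passaseo and Solimini \cite{CPS} (see also \cite{AW}), for potentials with large depressions in \cite{CMP}, and in the plane, under power-type decay, in \cite{DPWY,DS}. The main theorem of Molle and Passaseo \cite[Theorem 1.1]{MP} asserts that (\ref{P}) has infinitely many solutions under (\ref{H1}), (\ref{H2}) and
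\begin{equation}\label{H3}
\lim_{\rho\to\infty}e^{\tilde\eta\rho}\sup\{a(x)-a(x')\ :\ |x|=|x'|=\rho\}=0\quad\mbox{for some }\tilde\eta>0 .
\end{equation}
This is the statement of the 2019 preprint. The account in \cite{Z} lists a further convexity assumption among the hypotheses under which these authors proved the result.

The work closest to ours is that of Zhang \cite{Z}, who treats, in every dimension, bounded potentials of the form $a=1+\alpha|x|^{-\beta}+O(|x|^{-\beta-\theta})$, with $\alpha,\beta,\theta>0$ and $\beta+\theta\ge1$.

Let $w$ be the positive radial solution in $H^1(\R^N)$ of $-\Delta w+a_\infty w=w^p$. We write $w_y=w(\cdot-y)$ and set
\[
A(y)=\int_{\R^N}(a-a_\infty)w_y^2\,dx,\qquad A^*(r)=\sup_{|y|\ge r}A(y).
\]

\begin{teo}\label{T}
Assume (\ref{H1}), (\ref{H2}) and one of the following conditions:
\begin{itemize}
\item[(i)] $\displaystyle\liminf_{r\to\infty}\frac{r}{\log r}\,A^*(r)=0$;
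\item[(ii)] (\ref{H3}) holds and $\displaystyle\liminf_{|y|\to\infty}A(y)/A^*(|y|)<1$.
\end{itemize}
Then (\ref{P}) has infinitely many solutions, with pairwise distinct energies.
\end{teo}

Condition (i) holds whenever $a(x)-a_\infty=o(\log|x|/|x|)$. In this range Theorem \ref{T} is stronger than the theorem of \cite{MP}, since (\ref{H3}) is not required. It also contains the case $\beta\ge1$ of \cite{Z}, and requires no asymptotic expansion of $a$. Condition (ii) allows arbitrarily slow decay, provided the potential oscillates radially, as $a_\infty+(2+\sin\sqrt{|x|})/\log|x|$ does.

{\em Theorem \ref{T} falls short of the full theorem of \cite{MP}.} Among the potentials satisfying (\ref{H1})--(\ref{H3}), it leaves out exactly those for which, for some $c>0$,
\begin{equation}\label{left}
\lim_{|y|\to\infty}\frac{A(y)}{A^*(|y|)}=1\qquad\mbox{and}\qquad A^*(r)\ge c\,\frac{\log r}{r}\quad\mbox{for large }r .
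\end{equation}
These include $a-a_\infty=|x|^{-\beta}$ with $0<\beta<1$, which is covered by \cite{Z}, and $a-a_\infty=1/\log|x|$.

Let $m$ be the energy of $w$ in the limit problem. We construct Palais--Smale sequences at levels in $(km,km+\gamma]$, with $k$ an integer and $\gamma$ arbitrarily small. Escaping bumps carry energy $m$ each, so the energies of the solutions take infinitely many values modulo $m$. This way of counting solutions is due to Devillanova and Solimini \cite{DS}. In case (i) we follow the geometry of \cite{Z}: sums of $k$ bumps on circles are linked with configurations built along a binary tree. Zhang credits the tree construction to Karasev and Volovikov, and a similar parity argument appears in Gromov's proof of the waist theorem \cite{G}. Case (ii) is the familiar mechanism of a bump trapped in a well, in the spirit of \cite{CMP}.

Two points make the proof short. First, all the upper bounds come from one application of H\"older's inequality, adapted from Bahri and Coron \cite{BC}, which is valid for any number of bumps in any position. Second, we fix $k$ and only then send the tree to infinity, so the lower bound concerns a fixed number of widely separated bumps. Hence we need no Lyapunov--Schmidt reduction, no expansion of the interactions, and no analysis of Lagrange multipliers. No result of \cite{MP} or \cite{Z} is used.

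Section 2 fixes the setting and describes the Palais--Smale levels. Section 3 contains the topological argument and Section 4 the energy estimates. Theorem \ref{T} is proved in Section 5.

\section{Variational framework and known facts}

By scaling we assume $a_\infty=1$. We use the following notation.
\begin{itemize}
\item $V=a-1$, and $R_0$ is such that $0\le V\le1$ outside the ball $B(0,R_0)$.
\item $(u,v)=\int(Du\cdot Dv+uv)$ and $\|u\|$ are the scalar product and the norm of $H^1(\R^N)$, and $|u|_q$ is the norm of $L^q(\R^N)$.
\item $H$ is the Hilbert space of the $u\in H^1(\R^N)$ with $\|u\|_a^2:=\int(|Du|^2+au^2)<\infty$. It embeds continuously in $H^1(\R^N)$ and can be smaller only if $N=2$. The functional $E$ is of class $C^2$ on $H$.
\item $E_\infty$ is the functional $E$ with $a\equiv1$. We set $\kappa=\frac{p+1}{p-1}$ and $m=E_\infty(w)=\|w\|^2/2\kappa$.
\item $c$ and $C$ denote positive constants that may change from line to line.
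\end{itemize}

The next two lemmas are classical. See \cite{GNN,K,AM} for the first one.

\begin{lemma}\label{Lw}
The nonzero critical points of $E_\infty$ are the translates of $w$. The function $w$ is smooth and radially decreasing, belongs to $H^2(\R^N)$, and satisfies $ce^{-2|x|}\le w\le Ce^{-|x|}$ and $|Dw|\le Cw$. There is $\lambda>0$ such that
\begin{equation}\label{coerc}
\|v\|^2-p\int w^{p-1}v^2\ge\lambda\|v\|^2
\end{equation}
for all $v$ orthogonal in $H^1(\R^N)$ to $w,\partial_1w,\dots,\partial_Nw$.
\end{lemma}

The second follows from Lemma \ref{Lw} and the decomposition of a Palais--Smale sequence into finitely many translated critical points, whose energies add up (\cite{BeC}, \cite[Chapter 8]{W}).

\begin{lemma}\label{Linf}
The level of any Palais--Smale sequence of $E_\infty$ belongs to $\{0,m,2m,\dots\}$.
\end{lemma}

We include the standard passage from $E_\infty$ to $E$, because $a$ may be unbounded.

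\begin{prop}\label{PS}
If $E$ has a Palais--Smale sequence at a level $\ell\notin m\Z$, then (\ref{P}) has a solution $u$ with $E(u)-\ell\in m\Z$.
\end{prop}

\begin{proof}
The sequence $(u_n)$ is bounded, since $E(u_n)-\frac1{p+1}E'(u_n)[u_n]=\|u_n\|_a^2/2\kappa$. A subsequence converges weakly in $H$ and a.e.\ to a critical point $u$. By the Brezis--Lieb lemma \cite{BL}, applied to the nonlinearity and to its primitive, $v_n=u_n-u$ satisfies $E(v_n)\to\ell-E(u)$ and $E'(v_n)\to0$. Testing with $\chi^2v_n$, where $\chi\in C_c^\infty(\R^N)$, and using Rellich's theorem, we get $\int\chi^2(|Dv_n|^2+av_n^2)\to0$. Since $V\to0$ at infinity, $\int|V|v_n^2\to0$, so $E_\infty(v_n)\to\ell-E(u)$. If $\chi=1$ on $B(0,R_0)$, then
\[
E_\infty'(v_n)[\varphi]=E_\infty'(v_n)[\chi\varphi]+E'(v_n)[(1-\chi)\varphi]-\int Vv_n(1-\chi)\varphi=o(1)\|\varphi\|
\]
for $\varphi\in H^1(\R^N)$. Lemma \ref{Linf} gives $\ell-E(u)\in m\Z$. In particular $u\ne0$.

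Testing the equation with $u^-$ gives $u\ge0$. Testing with $\chi^2/(u+s)$ shows that $D\log(1+u/s)$ is bounded in $L^2_{\rm loc}$ as $s\to0^+$. If $u$ vanished on a set of positive measure, Poincar\'e's inequality would bound $\log(1+u/s)$ in $L^2_{\rm loc}$ and force $u=0$. Hence $u>0$ a.e.
\end{proof}

Finally, $\int_{B(0,r)}|V|\le Cr^N$ for $r\ge1$. Thus, for large $|y|$,
\begin{equation}\label{tail}
\int_{B(0,|y|/2)}|V|w_y^2\le e^{-|y|/2}.
\end{equation}
The function $A$ is continuous and tends to $0$ at infinity. By (\ref{tail}) and (\ref{H2}),
\begin{equation}\label{A}
A(y)\ge c\int_{B(y,1)}V\quad\mbox{for large }|y|,\qquad \lim_{|y|\to\infty}A(y)e^{\eta|y|}=\infty\quad\forall\eta>0 .
\end{equation}

\section{The min-max argument}

For $y=(y_1,\dots,y_k)\in(\R^N)^k$ and $u\in H$ we set $W_y=\sum_iw_{y_i}$ and
\[
G(u,y)=\Big((u-W_y,w_{y_i}),(u-W_y,\partial_1w_{y_i}),\dots,(u-W_y,\partial_Nw_{y_i})\Big)_{i=1}^k\in(\R^{N+1})^k .
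\]
The class of functions with bumps at $y_1,\dots,y_k$ is
\[
S_y=\{u\in H\ :\ G(u,y)=0,\ \|u-W_y\|\le\delta\}.
\]
The number $\delta>0$ will be fixed in Lemma \ref{Llow}, independently of $k$.

Consider a compact metric space $P$, a continuous map $U:P\to H$ and a compact set $Y\subset(\R^N)^k$. Let $M$ be an open subset of $P\times Y$ which is a smooth manifold of dimension $(N+1)k$, and on which $G(U(\alpha),y)$ is of class $C^1$. Let a finite group $\Gamma$ act smoothly and freely on $M$, leaving $U(\alpha)$ unchanged and acting on $y$ by permutations of the indices.

\begin{prop}\label{Plink}
Let $b\in\R$ and assume that:
\begin{itemize}
\item[(a)] $E\ge b$ on $S_y$ for every $y\in Y$;
\item[(b)] if $(\alpha,y)\in P\times Y$, $u\in S_y$ and $E(u)\le E(U(\alpha))$, then $(\alpha,y)\in M$ and $\|u-W_y\|<\delta$;
\item[(c)] the pairs $(\alpha,y)\in M$ with $U(\alpha)\in S_y$ form exactly one orbit of $\Gamma$, and they are nondegenerate zeros of $G(U(\alpha),y)$.
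\end{itemize}
Then $E$ has a Palais--Smale sequence at a level in $[b,\max_PE\circ U]$.
\end{prop}

\begin{proof}
Otherwise $\|\nabla E\|_a$ is bounded away from zero where $b\le E\le\max_PE\circ U$. The flow of $-\nabla E/(1+\|\nabla E\|_a)$ then provides a homotopy $h_s:P\to H$, $s\in[0,1]$, with
\[
h_s=U\ \mbox{ for small }s,\qquad E(h_s(\alpha))\le E(U(\alpha)),\qquad E(h_1(\alpha))<b .
\]
The set $Z=\{(s,\alpha,y)\in[0,1]\times P\times Y : h_s(\alpha)\in S_y\}$ is compact. By (b), it is the zero set of $G(h_s(\alpha),y)$ in the relatively open set
\[
O=\{(s,\alpha,y)\in[0,1]\times M\ :\ \|h_s(\alpha)-W_y\|<\delta\}.
\]
This map is equivariant when $\Gamma$ permutes the factors of $(\R^{N+1})^k$ as it permutes the $y_i$. So it is a section of a vector bundle of rank $(N+1)k$ over $O/\Gamma$, a manifold of dimension $(N+1)k+1$ whose boundary lies at $s=0$ and $s=1$. At $s=0$ the section has exactly one zero, which is nondegenerate, by (c). At $s=1$ it has none, by (a).

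This contradicts the homotopy invariance of the number of zeros modulo 2. Indeed, by the transversality theorem \cite[Chapter 3]{H}, a small perturbation supported near $Z/\Gamma$ preserves these two properties and turns the zero set into a compact one-dimensional manifold. That manifold would have exactly one boundary point, which is impossible.
\end{proof}

We now construct the set $Y$ for case (i). We use cylindrical coordinates
\[
X(\theta,\zeta)=(\zeta_1\cos\theta,\zeta_1\sin\theta,\zeta_2,\dots,\zeta_{N-1}),\qquad\theta\in\R/2\pi\Z,\quad\zeta\in\R^{N-1},\ \zeta_1>0 .
\]
The points with a given coordinate $\zeta$ form a circle of radius $\zeta_1$ and have norm $|\zeta|$. Let $\zeta^0=(1,0,\dots,0)\in\R^{N-1}$.

\begin{lemma}\label{Ltree}
Let $k=2^n$, $n\ge1$. There are a compact submanifold $\mathcal T\subset(\R^N)^k$, without boundary and of dimension $(N-1)(k-1)$, and a group $\Gamma_k$ of permutations of the indices preserving $\mathcal T$, such that:
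\begin{itemize}
\item[(a)] for $y\in\mathcal T$ the points $y_i$ are distinct and $\frac12\le|y_i|\le2$;
\item[(b)] the $y\in\mathcal T$ whose points all have the same coordinate $\zeta$ form exactly one orbit of $\Gamma_k$, and for them $\zeta=\zeta^0$;
\item[(c)] at such a $y$, a tangent vector $(\dot y_i)$ to $\mathcal T$ whose $\zeta$-components are all equal is zero.
\end{itemize}
\end{lemma}

\begin{proof}
As indices we take the words $i=(i_1,\dots,i_n)\in\{-1,1\}^n$. To each of the $k-1$ words $\tau$ of length $0,\dots,n-1$ attach a unit vector $\omega_\tau\in\R\times\R^{N-1}$, and set
\[
q_i=\sum_{l=1}^n4^{-l}\,i_l\,\omega_{(i_1,\dots,i_{l-1})},\qquad y_i=X\big((0,\zeta^0)+q_i\big).
\]
Let $\mathcal T$ be the set of all these $y$. We have $|q_i|<\frac13$, and $X$ is a diffeomorphism from the ball of radius $\frac13$ about $(0,\zeta^0)$ onto its image. If $i$ and $j$ first differ at the place $l$, then $|q_i-q_j|\ge2\cdot4^{-l}(1-\frac13)$. This proves (a).

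For $\tau$ of length $l-1$, let $\bar q_{\tau,\pm}$ be the mean of the $q_i$ over the words beginning with $(\tau,\pm1)$. Then
\begin{equation}\label{mean}
\bar q_{\tau,+}-\bar q_{\tau,-}=2\cdot4^{-l}\omega_\tau .
\end{equation}
Hence $\omega\mapsto y$ is an embedding of $(S^{N-1})^{k-1}$.

Let $g_\tau$ be the permutation that changes the sign of $i_l$ in the words beginning with $\tau$, and let $\Gamma_k$ be the group generated by the $g_\tau$. Applying $g_\tau$ to $y$ amounts to replacing $\omega_\tau$ by $-\omega_\tau$ and exchanging $\omega_{(\tau,1,\tau')}$ with $\omega_{(\tau,-1,\tau')}$ for all $\tau'$. So $\Gamma_k$ preserves $\mathcal T$.

By (\ref{mean}), the $y_i$ have the same $\zeta$ if and only if every $\omega_\tau$ equals $\pm(1,0)$, and then $\zeta=\zeta^0$. All the signs can be made positive by applying suitable $g_\tau$, in order of increasing length of $\tau$. This proves (b). In (c), differentiating (\ref{mean}) shows that each $\dot\omega_\tau$ has zero $\zeta$-component. Since it is also orthogonal to $\omega_\tau=\pm(1,0)$, it vanishes.
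\end{proof}

\section{Asymptotic estimates}

We begin with the upper bounds. For $x=(x_1,\dots,x_k)\in(\R^N)^k$ set
\[
\nu(x)=\|w\|^{-2}\int\max_iw_{x_i}^{p+1}.
\]
Since $\int w^{p+1}=\|w\|^2$, the number $\nu(x)$ is at most the number of distinct points among the $x_i$.

\begin{lemma}\label{Lup}
Let $u=\sum_{i=1}^kt_iw_{x_i}$ with $t_i\ge0$. Then $E_\infty(u)\le m\,\nu(x)$. Moreover, there are $C_1$ and $r_0$, independent of $k$, such that if $\min_i|x_i|\ge r\ge\max\{k,r_0\}$, then
\begin{equation}\label{up}
E(u)\le m\,\nu(x)\,\big(1+C_1A^*(r/3)\big)^\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u\ne0$. The equation of $w$ and H\"older's inequality give
\[
\|u\|^2=\int u\sum_it_iw_{x_i}^p\le\int u^2\max_iw_{x_i}^{p-1}\le|u|_{p+1}^2\big(\|w\|^2\nu(x)\big)^{1/\kappa}.
\]
Maximizing along the ray through $u$, we deduce that for every $\Theta>0$
\begin{equation}\label{ray}
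\frac\Theta2\|u\|^2-\frac{|u|_{p+1}^{p+1}}{p+1}\le\frac1{2\kappa}\left(\frac{\Theta\|u\|^2}{|u|_{p+1}^2}\right)^\kappa\le m\,\nu(x)\,\Theta^\kappa .
\end{equation}
The choice $\Theta=1$ gives the first claim. For the second, it suffices to show that $\int Vu^2\le C_1A^*(r/3)|u|_2^2$.

Since $|Du|\le Cu$, the values of $u$ on any unit ball are comparable. By Fubini's theorem and (\ref{A}),
\[
\int_{\R^N\setminus B(0,r/2)}Vu^2\le C\int_{|y|\ge r/3}u(y)^2\Big(\int_{B(y,1)}V\Big)dy\le CA^*(r/3)|u|_2^2 .
\]
On $B(0,r/2)$ we have $u^2\le Ce^{-r}k\sum_it_i^2\le Cre^{-r}|u|_2^2$. So this ball contributes at most $Cr^{N+1}e^{-r}|u|_2^2$, which by (\ref{A}) is less than $A^*(r/3)|u|_2^2$ for large $r$.
\end{proof}

\begin{lemma}\label{Lring}
Let $\rho_k=\dfrac{k\log k}{16\pi(p+1)}$. If $k$ is large and $x_1,\dots,x_k$ lie on a circle of radius $\rho_k$, then $\nu(x)\le k-1$.
\end{lemma}

\begin{proof}
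Order the points along the circle and put $f_i=w_{x_i}^{p+1}$. Then
\[
\max_if_i\le f_1+\sum_{i<k}(f_{i+1}-f_i)^+=\sum_if_i-\sum_{i<k}\min\{f_i,f_{i+1}\}.
\]
For at least $k/2-1$ indices $i<k$ we have $|x_{i+1}-x_i|\le d:=4\pi\rho_k/k$. For each of them, on $B(x_i,1)$,
\[
\min\{f_i,f_{i+1}\}\ge ce^{-2(p+1)d}=ck^{-1/2}.
\]
Hence $\nu(x)\le k-c(k/2-1)k^{-1/2}$.
\end{proof}

For the lower bounds we fix $k\ge1$ and $\sigma\in(0,\frac14]$, and let $R\to\infty$ in
\[
D_R=\{y\in(\R^N)^k\ :\ R/2\le|y_i|\le2R,\ \ |y_i-y_j|\ge\sigma R\ \mbox{ for }i\ne j\}.
\]
Let $\underline a$ be equal to $a_0:=\min\{1,\inf a\}$ on $B(0,R_0)$ and to $1$ elsewhere, and let $\underline E$ be the functional with potential $\underline a$. Then $\underline E\le E$ and $\underline E\le E_\infty$.

\begin{lemma}\label{Llow}
There are $\delta,c_0>0$, independent of $k$ and $\sigma$, with the following property. For every $R$ large enough (depending on $k$ and $\sigma$) there is $\e>0$ such that, for all $y\in D_R$ and $u=W_y+v\in S_y$,
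\begin{align}
\underline E(u)&\ge km+c_0\|v\|^2-C_{k}\,e^{-\sigma R/4},\label{low1}\\
E(u)&\ge km+c_0\|v\|^2+\e .\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Write $W=W_y$. For $s=p$ and $s=p+1$ we have
\[
0\le W^s-\sum_iw_{y_i}^s\le C_k\sum_{i\ne j}\min\{w_{y_i},w_{y_j}\},
\]
and $\min\{w_{y_i},w_{y_j}\}\le Ce^{-\sigma R/4}e^{-|x-y_i|/2}$. Moreover $(w_{y_i},w_{y_j})=\int w_{y_i}^pw_{y_j}$, and $W\le C_ke^{-R/2}$ on $B(0,R_0)$. Therefore
\begin{equation}\label{first}
|\underline E(W)-km|+\|\underline E'(W)\|_{H^{-1}}\le C_ke^{-\sigma R/4}.
\end{equation}

Next consider $Q(v)=\int(|Dv|^2+\underline av^2-pW^{p-1}v^2)$. Take Lipschitz functions $\chi_0,\dots,\chi_k\ge0$ with $\sum\chi_i^2=1$ and $|D\chi_i|\le C/(\sigma R)$, such that for $i\ge1$ the function $\chi_i$ equals $1$ on $B(y_i,\sigma R/4)$ and vanishes outside $B(y_i,\sigma R/2)$. As $R\to\infty$,
\[
Q(v)=\sum_{i=0}^kQ(\chi_iv)+o(1)\|v\|^2,\qquad \|v\|^2=\sum_{i=0}^k\|\chi_iv\|^2+o(1)\|v\|^2 .
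\]
On the support of $\chi_0$ we have $W\to0$ uniformly, so $Q(\chi_0v)\ge a_0\|\chi_0v\|^2-o(1)\|v\|^2$. On the support of $\chi_i$, $i\ge1$, we have $\underline a=1$ and $W^{p-1}-w_{y_i}^{p-1}\to0$ uniformly. Since $G(u,y)=0$, the scalar products of $\chi_iv$ with $w_{y_i}$ and $\partial_jw_{y_i}$ are $o(1)\|v\|$. So (\ref{coerc}) gives $Q(\chi_iv)\ge\lambda\|\chi_iv\|^2-o(1)\|v\|^2$. Thus, for large $R$,
\begin{equation}\label{second}
Q(v)\ge4c_0\|v\|^2,\qquad c_0:=\tfrac18\min\{\lambda,a_0\}.
\end{equation}

For large $R$ we also have $W\le2w(0)$. Taylor's formula and Sobolev's inequality then give
\[
\big|\underline E(W+v)-\underline E(W)-\underline E'(W)[v]-\tfrac12Q(v)\big|\le C\big(\|v\|^{\min\{3,p+1\}}+\|v\|^{p+1}\big),
\]
where $C$ depends only on $N$ and $p$. We fix $\delta\le\frac12\|w\|_{L^2(B(0,1))}$ so small that the right-hand side is at most $c_0\|v\|^2$ for $\|v\|\le\delta$. Now (\ref{low1}) follows from (\ref{first}) and (\ref{second}).

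Finally, $\|u\|_{L^2(B(y_1,1))}\ge\delta$, so
\[
E(u)-\underline E(u)\ge\frac12\int_{B(y_1,1)}Vu^2\ge\frac{\delta^2}2\inf_{R/4\le|x|\le3R}V .
\]
By (\ref{H2}), the last quantity exceeds $C_ke^{-\sigma R/4}$ for large $R$. This proves (\ref{low2}).
\end{proof}

\begin{lemma}\label{Luniq}
Let $R$ be large, depending on $k$ and $\sigma$, and let $y\in D_R$. A function $\sum_{i=1}^kt_iw_{x_i}$, with $t_i\ge0$, belongs to $S_y$ if and only if $t=\mathbf 1:=(1,\dots,1)$ and $x$ is a permutation of $y$. Moreover, the differential of $g(t,x,y)=G(\sum_it_iw_{x_i},y)$ at $(\mathbf 1,y,y)$ has kernel $\{\dot t=0,\ \dot x=\dot y\}$.
\end{lemma}

\begin{proof}
As $R\to\infty$, the maps $(t,\xi)\mapsto g(t,y+\xi,y)$ converge in $C^1_{\rm loc}$, uniformly in $y\in D_R$, to the map with components $(t_iw_{\xi_i}-w,w)$ and $(t_iw_{\xi_i}-w,\partial_jw)$. The differential of the limit at $(\mathbf 1,0)$ is diagonal and invertible. Hence, for large $R$, these maps are injective, with invertible differential, on a fixed neighbourhood $\mathcal N$ of $(\mathbf 1,0)$. Since $g(\mathbf 1,y,y)=0$ for all $y$, the statement on the kernel follows.

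It remains to show that, for large $R$, the condition $u=\sum t_iw_{x_i}\in S_y$ forces $(t,x-y)\in\mathcal N$ after relabelling. Consider a sequence of such functions with $R\to\infty$. By Lemma \ref{Lup}, $\underline E(u)\le E_\infty(u)\le km$, so (\ref{low1}) gives $\|u-W_y\|\to0$. The $t_i$ are bounded, because $u\ge t_iw_{x_i}$. Along a subsequence, each $y_i$ must therefore have some $x_j$ at bounded distance. There are only $k$ points $x_j$, and the $y_i$ move apart, so each $y_i$ has exactly one, which we label $x_i$. Translating by $y_i$ we get $t_iw_{x_i-y_i}\rightharpoonup w$. Hence $t_i\to1$ and $x_i-y_i\to0$.
\end{proof}

\section{Proof of the main result and final remarks}

\begin{prop}\label{Pi}
Assume (\ref{H1}), (\ref{H2}) and (i). For every $\gamma>0$ there is an integer $k$ such that $E$ has a Palais--Smale sequence at a level in $(km,km+\gamma]$.
\end{prop}

\begin{proof}
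We may assume $\gamma<\min\{m,c_0\delta^2\}$. We choose three parameters $k$, $R$ and $L$, in this order.

{\em Choice of $k$.} For large $r$, the least power of two $k$ with $\rho_k\ge3r$ satisfies $k\le Cr/\log r$, and hence $kA^*(\rho_k/3)\le CrA^*(r)/\log r$. By (i), we can fix a power of two $k$ such that Lemma \ref{Lring} applies, $\rho_k\ge\max\{k,r_0\}$, and
\begin{equation}\label{k}
km\big(1+C_1A^*(\rho_k/3)\big)^\kappa\le km+\gamma .
\end{equation}

{\em Choice of $R$.} Let $\mathcal T$ be given by Lemma \ref{Ltree}. By compactness there is $\sigma\in(0,\frac14]$ such that $R\mathcal T\subset D_R$ for all $R$. Fix $R>\rho_k$ so large that Lemmas \ref{Llow} and \ref{Luniq} apply. Let $\e$ be as in (\ref{low2}), and set $Y=R\mathcal T$ and $b=km+\e$.

{\em Choice of $L$.} For $L>\max\{k,R\}$, let $P$ be the set of the $\alpha=(t,\theta,\zeta)\in\R^k\times(\R/2\pi\Z)^k\times\R^{N-1}$ with
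\[
t_i\ge0,\qquad\sum_it_i\le L,\qquad\zeta_1\ge\rho_k,\qquad|\zeta|\le L,
\]
and define
\[
U(\alpha)=\sum_{i=1}^kt_iw_{x_i},\qquad x_i=X(\theta_i,\zeta).
\]
By (\ref{up}) and (\ref{k}), $E\circ U\le km+\gamma$ on $P$. Let $P_0$ be the subset of $P$ where all the inequalities are strict and the $\theta_i$ are distinct. We claim that, for large $L$,
\begin{equation}\label{bdry}
E\circ U<b\qquad\mbox{on }P\setminus P_0 .
\end{equation}
There are three cases.
\begin{itemize}
\item If some $t_i$ vanishes or two $\theta_i$ coincide, then $U(\alpha)$ is a sum of $k-1$ bumps. If $\zeta_1=\rho_k$, Lemma \ref{Lring} applies. Either way, (\ref{up}) and (\ref{k}) give $E(U(\alpha))\le(k-1)m+\gamma<b$.
\item If $|\zeta|=L$, then (\ref{up}) gives $E(U(\alpha))\le km(1+C_1A^*(L/3))^\kappa$, and this bound tends to $km$ as $L\to\infty$.
\item If $\sum t_i=L$, then $\|U(\alpha)\|_a\le CL$ and $|U(\alpha)|_{p+1}\ge L|w|_{p+1}/k$. So $E(U(\alpha))<0$ for large $L$.
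\end{itemize}
We fix $L$ so that (\ref{bdry}) holds.

{\em Conclusion.} We apply Proposition \ref{Plink} with $M=P_0\times Y$, whose dimension is
\[
2k+(N-1)+(N-1)(k-1)=(N+1)k .
\]
The group $\Gamma$ is the product of the symmetric group, which permutes the pairs $(t_i,\theta_i)$, and of $\Gamma_k$, which permutes the $y_i$. It acts freely, because the $\theta_i$ are distinct and so are the $y_i$.

Condition (a) follows from (\ref{low2}). If $u\in S_y$ and $E(u)\le E(U(\alpha))$, then
\[
b+c_0\|u-W_y\|^2\le E(U(\alpha))\le km+\gamma .
\]
Hence $\alpha\in P_0$ by (\ref{bdry}), and $\|u-W_y\|<\delta$ by the choice of $\gamma$. This is (b).

By Lemma \ref{Luniq}, $U(\alpha)\in S_y$ if and only if $t=\mathbf 1$ and $x$ is a permutation of $y$. This requires the $y_i$ to have the same coordinate $\zeta$. By Lemma \ref{Ltree}(b), such $y$ form one orbit of $\Gamma_k$, and $\zeta=R\zeta^0$. Each of them determines $\alpha\in P_0$ up to a permutation, so these pairs $(\alpha,y)$ form exactly one orbit of $\Gamma$. Choose one with $x=y$. A tangent vector to $M$ in the kernel of the differential of $G(U(\alpha),y)$ has $\dot t=0$ and $\dot x=\dot y$, by Lemma \ref{Luniq}. Then all the $\dot y_i$ have the same $\zeta$-component, so $\dot y=0$ by Lemma \ref{Ltree}(c). Thus the vector is zero, and (c) holds.
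\end{proof}

\begin{prop}\label{Pii}
Assume (\ref{H1}), (\ref{H2}) and (ii). For every $\gamma>0$, $E$ has a Palais--Smale sequence at a level in $(m,m+\gamma]$.
\end{prop}

\begin{proof}
We may assume $\gamma<c_0\delta^2/2$. By (\ref{H3}) and (\ref{tail}), the oscillation of $A$ on the sphere $|y|=r$ is exponentially small in $r$. By (\ref{A}), the ratio of the maximum to the minimum of $A$ on this sphere tends to $1$. Hence (ii) provides $\tau\in(0,\frac12)$ and points $z$ of arbitrarily large norm, each with a radius $r_2>|z|$ such that
\begin{equation}\label{well}
(\tfrac12+\tau)A(z)<(\tfrac12-\tau)A(y)
\end{equation}
whenever $|y|=r_2$. For large $|z|$ we have
\begin{equation}\label{up1}
\max_{t\ge0}E(tw_z)=m\big(1+A(z)/\|w\|^2\big)^\kappa\le m+(\tfrac12+\tau)A(z)\le m+\gamma .
\end{equation}

Let $u=w_y+v\in S_y$, with $|y|$ large. We use (\ref{low1}) with $k=1$, $\sigma=\frac14$ and $R=|y|$, together with
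\[
E(u)-\underline E(u)\ge\frac12\int_{|x|\ge|y|/2}V\big((1-\tau)w_y^2-\tau^{-1}v^2\big).
\]
By (\ref{tail}), (\ref{A}) and the fact that $V\to0$, there is $r_1$ such that, for $|y|\ge r_1$, we have $A(y)>0$ and
\begin{equation}\label{low3}
E(u)\ge m+(\tfrac12-\tau)A(y)+\tfrac12c_0\|v\|^2 .
\end{equation}
We enlarge $r_1$ so that Lemma \ref{Luniq} applies for $R\ge r_1$. Then we take $|z|>r_1$ so large that (\ref{up1}) holds and (\ref{well}) holds also for $|y|=r_1$.

Now apply Proposition \ref{Plink} with $k=1$, trivial $\Gamma$, $P=[0,L]$, $U(t)=tw_z$ and $Y=\{r_1\le|y|\le r_2\}$. Here $L>1$ is such that $E(Lw_z)<0$, $M$ is the interior of $P\times Y$, and $b=m+(\frac12-\tau)\min_YA>m$. Conditions (a) and (b) follow from (\ref{well})--(\ref{low3}). Condition (c) follows from Lemma \ref{Luniq}, the only pair being $(1,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $0<\gamma<m$. By Proposition \ref{Pi} or \ref{Pii}, and by Proposition \ref{PS}, problem (\ref{P}) has a solution whose energy is congruent modulo $m$ to a number in $(0,\gamma]$. Since $\gamma$ is arbitrary, the energies of the solutions take infinitely many values.
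\end{proof}

\begin{rem}{\em
Condition (i) is used only in (\ref{k}). It keeps the whole family $U$ within $\gamma$ of the level $km$, so that the rough bound (\ref{low2}) is enough. For the potentials in (\ref{left}) the quantity $kA^*(\rho_k/3)$ is bounded away from zero, and the argument does not apply. For the powers $|x|^{-\beta}$ with $\beta<1$, Zhang \cite{Z} overcomes this by computing the min-max levels up to $o(1)$, through a reduction that is uniform in $k$. We have no proof for the whole class (\ref{left}).
}\end{rem}

\begin{rem}{\em
The proof determines the energies of the solutions only modulo $m$. It does not give the number or the position of their bumps, which are the subject of \cite[Proposition 1.2]{MP}.
}\end{rem}

\end{document}
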